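\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\tilde{\mathcal M}}
\newcommand{\tF}{\tilde F}

\title[Uniqueness of tangent maps]{A short proof of the uniqueness of tangent maps\\ for biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chen and Yin: a minimizing extrinsic biharmonic map into a compact analytic submanifold of $\Real^p$ has only one tangent map at a point where some tangent map is smooth away from the origin. We average the monotone quantity over a unit interval of logarithmic scales. Interpolation then reduces the problem to \L ojasiewicz's argument for gradient flows, with no time delay and no estimate for the linearized equation. The proof also applies to stationary maps, provided that one blow-up sequence converges strongly.
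\end{abstract}

\maketitle

\section{Introduction}

In this paper, we simplify the proof of the uniqueness theorem of Chen and Yin \cite{CY} for tangent maps of biharmonic maps. Let $m\geq5$. We write $B_r(x)$ for balls in $\Real^m$, with $B_r=B_r(0)$ and $B=B_1$, and we set $S=\partial B$. The target $N\subset\Real^p$ is a compact submanifold without boundary. A map $u\in W^{2,2}(B,N)$ is (extrinsic) \emph{biharmonic} if it is critical for
\[
E(u)=\int_B\abs{\triangle u}^2dx
\]
under compactly supported variations in the target. It is \emph{stationary} if it is also critical under smooth, compactly supported deformations of the domain. It is \emph{minimizing} if no change on a compact subset of $B$ lowers $E$; such a map is stationary. A \emph{tangent map} of $u$ at $0$ is a weak limit in $W^{2,2}_{loc}(\Real^m)$ of maps $u(r_i\,\cdot)$ with $r_i\to0$. (Using $L^2_{loc}$ limits gives the same notion for stationary maps, since their rescalings are bounded in $W^{2,2}_{loc}$ by \cite[Lemma A.2]{Scheven}.)

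The partial regularity of stationary biharmonic maps is due to Chang, Wang and Yang \cite{CWY} for spheres and to Wang \cite{Wang} for general targets; see also Struwe \cite{Struwe}. Scheven \cite{Scheven} proved that bounded sequences of minimizers subconverge strongly. For minimizing harmonic maps into analytic targets, Simon \cite{Simon83,Simon96} showed that a tangent map which is smooth away from the origin is unique, and White \cite{White} showed that this fails for smooth targets. Caniato and Parise \cite{CP} gave another proof of Simon's theorem by an epiperimetric inequality. Chen and Yin extended Simon's method to fourth order and obtained the following result.

\begin{thm}[Chen--Yin \cite{CY}]\label{thm:main}
Let $N$ be analytic and let $u\in W^{2,2}(B,N)$ be a minimizing biharmonic map. If $\varphi:S\to N$ is smooth and $\varphi(x/\abs x)$ is a tangent map of $u$ at $0$, then $u$ has no other tangent map at $0$.
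\end{thm}

We use minimality only to know that the given blow-up sequence converges strongly. What we prove is the following.

\begin{thm}\label{thm:stat}
Let $N$ be analytic, let $u\in W^{2,2}(B,N)$ be a stationary biharmonic map, and let $\varphi:S\to N$ be smooth. Suppose that $u(r_ix)\to\varphi(x/\abs x)$ strongly in $W^{2,2}(B\setminus B_{1/e})$ for some sequence $r_i\to0$. Then $u$ is smooth in a punctured neighborhood of $0$, and $u(rx)\to\varphi(x/\abs x)$ in $C^\infty_{loc}(\Real^m\setminus\{0\})$ as $r\to0$.
\end{thm}

To explain the proof, regard $u$ as a curve $v(t)=u(e^{-t}\,\cdot)$ of maps from $S$ to $N$. The monotonicity formula provides a nonincreasing function $H$ with $-H'\geq\norm{v'}_{L^2(S)}^2$. Thus the speed of the curve is square integrable, whereas convergence calls for an integrable speed. Simon's method closes this gap with a gradient inequality for an energy $F$ on the sphere. The obstacle is that the equation expresses the gradient of $F$ at $v(t)$ through derivatives of $v'$ up to order three, and $H'(t)$ does not control them. In \cite{CY} they are bounded by interior estimates for the linearized equation. Such estimates enlarge the time interval, so the result is an inequality with time delay, which has to be solved by a discrete argument.

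We follow instead the curve $s\mapsto v_s=v(s+\cdot)$ in $L^2(Z)$, where $Z=[0,1]\times S$, and we use the average $G(s)$ of $H-H(\infty)$ over $[s,s+1]$. While $v_s$ is near $\varphi$, its derivatives are bounded. Interpolation then bounds any fixed $C^k(Z)$ norm of $v_s'$ by a power of its $L^2(Z)$ norm, and this power is as close to $1$ as we like. The interval is not enlarged, and the loss is harmless because the exponent in the gradient inequality is strictly larger than $1$. We arrive at
\begin{equation}\label{eqn:intro}
\norm{v_s'}_{L^2(Z)}^2\leq-G'(s),\qquad G(s)\leq C\norm{v_s'}_{L^2(Z)}^\beta,\qquad\beta>1.
\end{equation}
These are the two inequalities satisfied by the gradient flow of an analytic function, and the finite dimensional convergence proof applies as it stands.

Two more parts of the earlier proof disappear. First, since derivatives now cost almost nothing, the gradient inequality is needed only in a norm of high order. There it follows quickly from the inverse function theorem, without the $L^2$ estimates of \cite[Appendix B]{CY}. Second, the convergence of $H$ by itself turns $L^2$ closeness to $\varphi$ into $W^{2,2}$ closeness. This replaces the improved $\varepsilon$-regularity lemma of \cite[Section 2.1]{CY}, and it is the reason why Theorem \ref{thm:stat} holds for stationary maps.

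The general strategy remains that of Simon and of Chen and Yin, and $F$ and $H$ come from \cite{CY}. Lemma \ref{lem:mono} is a form of the monotonicity formula of \cite{CWY,Angelsberg}. Section \ref{sec:LS} is Simon's Lyapunov--Schmidt argument \cite{Simon96}; see \cite{FM} for abstract versions. The device of trading a small loss of exponent for derivatives was used by Colding and Minicozzi \cite{CM} for mean curvature flow. Apart from textbook analysis, we quote only the $\varepsilon$-regularity theorem, Scheven's compactness theorem and the finite dimensional \L ojasiewicz inequality. All three are also used in \cite{CY}.

Section \ref{sec:pre} contains the monotonicity formula and its consequence for convergence. We prove the gradient inequality in Section \ref{sec:LS} and derive \eqref{eqn:intro} in Section \ref{sec:dyn}. The two theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries on stationary biharmonic maps}\label{sec:pre}

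\subsection{Regularity and compactness}
We quote two results on biharmonic maps. Neither requires $N$ to be analytic.

\begin{thm}[\cite{Wang,Struwe,Scheven}]\label{thm:eps}
There are constants $\varepsilon_0>0$ and $C_k$, depending on $m$ and $N$, with the following property. If $u$ is a stationary biharmonic map on $B_r(x)$ and
\begin{equation}\label{eqn:eps}
r^{4-m}\int_{B_r(x)}\abs{\nabla^2u}^2+r^{-2}\abs{\nabla u}^2<\varepsilon_0,
\end{equation}
then $u$ is smooth on $B_{r/2}(x)$, and $r^k\abs{\nabla^ku}\leq C_k$ there for every $k$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{Scheven}}]\label{thm:compact}
A sequence of minimizing biharmonic maps that is bounded in $W^{2,2}(B_4,N)$ has a subsequence converging strongly in $W^{2,2}(B)$.
\end{thm}

From now until the end of the proof of Theorem \ref{thm:stat}, $N$, $u$, $\varphi$ and $r_i$ are as in that theorem.

\subsection{The equation on the cylinder}
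Put $a=m-4>0$ and
\[
v(t,\theta)=u(e^{-t}\theta),\qquad v_s(t,\theta)=v(s+t,\theta),\qquad Z=[0,1]\times S.
\]
Primes on $v$ denote $t$-derivatives, and $\langle\cdot,\cdot\rangle$ and $\norm\cdot$ refer to $L^2(S)$. We regard $\varphi$ also as a map on $\Real\times S$ that is independent of $t$. With $t_i=-\log r_i$, the hypothesis says that
\begin{equation}\label{eqn:hyp}
v_{t_i}\to\varphi\quad\text{in }W^{2,2}(Z).
\end{equation}
Let $P(y)$ be the orthogonal projection onto $T_yN$, and define
\[
F(\psi)=\norm{\triangle_S\psi}^2+2a\norm{\nabla_S\psi}^2,\qquad Q=\triangle_S^2-2a\triangle_S,\qquad\M(\psi)=P(\psi)Q\psi.
\]
Here $F$ is the quadratic form of $Q$, and $\M$ is defined for maps into $N$.

Since $\triangle=e^{2t}(\partial_t^2-(m-2)\partial_t+\triangle_S)$, we have
\[
e^{-4t}\triangle^2=\big((\partial_t+2)^2-(m-2)(\partial_t+2)+\triangle_S\big)\big(\partial_t^2-(m-2)\partial_t+\triangle_S\big)=Q+T\partial_t,
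\]
where $T$ is a third order operator, polynomial in $\partial_t$ and $\triangle_S$. Wherever $u$ is smooth, its Euler--Lagrange equation $P(u)\triangle^2u=0$ therefore reads
\begin{equation}\label{eqn:EL}
\M(v(t))=-P(v)\,Tv'.
\end{equation}

\subsection{The monotonicity formula}
We do not know in advance that $u$ is smooth in a punctured ball, so we work with distributions. The functions
\[
E_0=F(v(t)),\quad E_1=2\norm{\nabla_Sv'}^2+2(m-2)\norm{v'}^2,\quad E_2=\norm{v''}^2,\quad\kappa=\norm{v'}^2
\]
and $\kappa'=2\langle v',v''\rangle$ are locally integrable on $(0,\infty)$. Define
\begin{equation}\label{eqn:H}
H=E_0+R,\qquad R=-E_1-3E_2+\kappa''-2a\kappa'+a^2\kappa,\qquad D=a(2E_1+4E_2).
\end{equation}
All that we shall need about $R$ is that it is a combination of $E_1$, $E_2$, $\kappa$ and derivatives of $\kappa$. Note that $E_1,E_2,\kappa\leq D$.

\begin{lem}\label{lem:mono}
We have $H'=-D$ in the sense of distributions. In particular, $H$ is a nonincreasing, locally absolutely continuous function.
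\end{lem}

\begin{proof}
Let $J=\norm{\nabla_Sv}^2$. Then $2\langle v',\triangle_Sv\rangle=-J'$ and $2\langle v'',\triangle_Sv\rangle=2\norm{\nabla_Sv'}^2-J''$. Expanding the square gives
\begin{multline*}
e^{-at}\norm{v''-(m-2)v'+\triangle_Sv}^2\\
=e^{-at}(E_0+E_1+E_2)-\big(e^{-at}((m-2)\kappa+J'-2J)\big)'.
\end{multline*}
By approximation, this holds in distributions for every $\Real^p$-valued $v\in W^{2,2}_{loc}$. The left side is the integrand of $E(u)$ with respect to $dt$, and the last term does not contribute to compactly supported variations. Hence $v$ is stationary for $\int e^{-at}(E_0+E_1+E_2)\,dt$.

Let $\eta\in C_c^\infty(0,\infty)$ and $\tau(t)=t+\epsilon\eta(t)$. For the map $v\circ\tau$, the last integral, taken over an interval containing the support of $\eta$, becomes
\[
\int e^{-at}\big(E_0+\dot\tau^2E_1+\dot\tau^4E_2+\dot\tau^2\ddot\tau\kappa'+\ddot\tau^2\kappa\big)\,dt,
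\]
where $E_j$, $\kappa$ and $\kappa'$ are evaluated at $\tau$. Take $\tau$ as the variable, so that $e^{-at}dt=e^{-a\tau}e^{a\epsilon\eta}\dot\tau^{-1}d\tau$. Now only smooth coefficients depend on $\epsilon$, and differentiating at $\epsilon=0$ yields
\[
\int e^{-at}\big(a\eta(E_0+E_1+E_2)+\eta'(-E_0+E_1+3E_2)+\eta''\kappa'\big)\,dt=0.
\]
With $\eta=e^{at}\zeta$ this is
\[
\int\big(\zeta D+\zeta'(-E_0+E_1+3E_2)+(\zeta''+2a\zeta'+a^2\zeta)\kappa'\big)\,dt=0,
\]
which says that $H'=-D$.
\end{proof}

By \eqref{eqn:hyp} and \eqref{eqn:H}, $H(t_i+\cdot)\to F(\varphi)$ in distributions on $(0,1)$. Since $H$ is monotone, it follows that
\begin{equation}\label{eqn:limit}
\lim_{t\to\infty}H(t)=F(\varphi),\qquad\int_1^\infty D\,dt<\infty.
\end{equation}

\subsection{\texorpdfstring{$L^2$}{L2} convergence implies smooth convergence}
The limit in \eqref{eqn:limit} rules out a loss of energy along any other sequence that approaches $\varphi$.

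\begin{lem}\label{lem:smooth}
Suppose that $s_j\to\infty$ and $v_{s_j}\to\varphi$ in $L^2(Z)$. Then, near any compact subset of $\Real\times S$, the maps $v_{s_j}$ are smooth for large $j$ and converge to $\varphi$ in every $C^k$ norm.
\end{lem}

\begin{proof}
Let $w_j=v_{s_j}-\varphi$. Since $D$ is integrable at infinity, $w_j'$, $\nabla_Sw_j'$ and $w_j''$ tend to zero in $L^2_{loc}(\Real\times S)$. Therefore $w_j\to0$ in $L^2_{loc}(\Real\times S)$, and $R(s_j+\cdot)\to0$ in distributions on $\Real$. As $F$ is quadratic,
\[
0\leq F(w_j(t))=H(s_j+t)-F(\varphi)-R(s_j+t)-2\langle w_j(t),Q\varphi\rangle.
\]
The right side tends to zero in distributions by \eqref{eqn:limit}. Being nonnegative, it tends to zero in $L^1_{loc}(\Real)$. Bochner's formula on $S$ gives $\norm{\nabla_S^2w_j}\leq\norm{\triangle_Sw_j}$, so $w_j\to0$ in $W^{2,2}_{loc}(\Real\times S)$. That is, $u(e^{-s_j}x)\to\varphi(x/\abs x)$ in $W^{2,2}_{loc}(\Real^m\setminus\{0\})$.

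The limit is smooth away from $0$, so it satisfies \eqref{eqn:eps} on a small ball around any given $x\neq0$. Hence $u(e^{-s_j}\,\cdot)$ satisfies \eqref{eqn:eps} on that ball for large $j$. Theorem \ref{thm:eps} and the Arzel\`a--Ascoli theorem finish the proof.
\end{proof}

Taking $s_j=t_j$ and passing to the limit in \eqref{eqn:EL}, we obtain $\M(\varphi)=0$.

\section{A \L ojasiewicz--Simon inequality in strong norms}\label{sec:LS}

This is the only section in which the analyticity of $N$ is used. We prove the following.

\begin{lem}\label{lem:LS}
There are $\sigma\in(0,1)$, $\gamma\in(1,2]$ and $C>0$ such that
\[
\abs{F(\psi)-F(\varphi)}\leq C\norm{\M(\psi)}_{C^m(S)}^\gamma
\]
for every $\psi\in C^{m+4}(S,N)$ with $\norm{\psi-\varphi}_{C^{m+4}(S)}\leq\sigma$.
\end{lem}

We deduce it from the classical inequality.

\begin{thm}[\L ojasiewicz \cite{Loj}]\label{thm:loj}
If $f$ is real analytic near the origin of a finite dimensional Euclidean space and $f(0)=0$, then $\abs f\leq C\abs{\nabla f}^\gamma$ near the origin for some $\gamma\in(1,2]$ and $C>0$.
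\end{thm}

\subsection{The functional in a chart}
Let $X$ and $Y$ be the spaces of $W^{m+4,2}$ and $W^{m,2}$ sections of $\varphi^*TN\subset S\times\Real^p$. Let $\Pi$ be the nearest point projection onto $N$, which is analytic near $N$. For small $w\in X$ put
\[
\psi_w=\Pi(\varphi+w),\qquad\tF(w)=F(\psi_w)-F(\varphi).
\]
The map $(y,z)\mapsto(y,\Pi(y+z))$ is a diffeomorphism from a neighborhood of the zero section of $TN$ onto a neighborhood of the diagonal of $N\times N$. So every $\psi$ in Lemma \ref{lem:LS} equals $\psi_w$ for some $w$, and $\norm w_X$ is small if $\sigma$ is small. We have $d\tF(w)h=\langle\tM(w),h\rangle$, where
\begin{equation}\label{eqn:tM}
\tM(w)=2P(\varphi)\,d\Pi(\varphi+w)^{\top}Q\psi_w=2P(\varphi)\,d\Pi(\varphi+w)^{\top}\M(\psi_w).
\end{equation}
The second equality holds because $d\Pi(\varphi+w)$ takes values in $T_{\psi_w}N$. Since $W^{k,2}(S)$ is a Banach algebra for $k\geq m$, we get $\tM(0)=0$ and $\|\tM(w)\|_Y\leq C\norm{\M(\psi_w)}_{C^m}$. It therefore suffices to prove that
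\begin{equation}\label{eqn:LS2}
|\tF(w)|\leq C\|\tM(w)\|_Y^\gamma\qquad\text{for small }w\in X.
\end{equation}

The maps $\tF:X\to\Real$ and $\tM:X\to Y$ are analytic near $0$, that is, they are given by norm convergent power series. Indeed, let $g$ be analytic near $N$. The Cauchy estimates on the compact set $N$ and the chain rule give $\norm{(\partial^\nu g)\circ\varphi}_{C^{m+4}}\leq C^{\abs\nu+1}\nu!$ for all multi-indices $\nu$. Hence the series
\[
g(\varphi+w)=\sum_\nu\frac{(\partial^\nu g)\circ\varphi}{\nu!}\,w^\nu
\]
converges absolutely in the algebra $W^{m+4,2}(S)$ for small $w$. This applies to the components of $\Pi$ and $d\Pi$, and the remaining operations in $\tF$ and $\tM$ are bounded linear or bilinear maps.

\subsection{Reduction to finite dimensions}
Let $L=d\tM(0)$. Since $d\Pi(\varphi)=P(\varphi)$, formula \eqref{eqn:tM} shows that $L$ is $2P(\varphi)Q$ plus a smooth term of order zero. Thus $L$ is an elliptic operator on $\varphi^*TN$. It is symmetric in $L^2$, being the Hessian of $\tF$. By elliptic theory on closed manifolds \cite[Chapter III, \S5]{LM}, its kernel $K$ is a finite dimensional space of smooth sections, and $L(X)=Y\cap K^\perp$. If $P_K$ denotes the $L^2$ projection onto $K$, then $L+P_K:X\to Y$ is an isomorphism.

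An analytic map between Banach spaces whose differential at a point is an isomorphism has an analytic local inverse \cite[Section 4.5]{BT}. So $\tM+P_K$ has an analytic inverse $\Psi$ near $0$, with $\Psi(0)=0$. We work in balls on which $\Psi$ and $\tM$ are Lipschitz. Let $f$ be the restriction of $\tF\circ\Psi$ to $K$; it is analytic and $f(0)=0$.

Given a small $w\in X$, put $\mu=\|\tM(w)\|_Y$, $\xi=P_Kw$ and $\bar w=\Psi(\xi)$. Since $w=\Psi(\xi+\tM(w))$, we have $\norm{w-\bar w}_X\leq C\mu$. It follows that $\|\tM\|_Y\leq C\mu$ on the segment from $w$ to $\bar w$. Integrating $d\tF$ along this segment, and applying the chain rule to $f$, we find
\[
|\tF(w)-f(\xi)|\leq C\mu^2,\qquad\abs{\nabla f(\xi)}\leq C\|\tM(\bar w)\|_Y\leq C\mu.
\]
Theorem \ref{thm:loj} now gives $|\tF(w)|\leq C\mu^2+C\mu^\gamma\leq C\mu^\gamma$. (If $K=0$, then $f=0$ and we take $\gamma=2$.) This proves \eqref{eqn:LS2} and Lemma \ref{lem:LS}.\qed

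\section{Dynamics of the averaged energy}\label{sec:dyn}

For $s>0$, define the averaged energy, the speed and the distance to $\varphi$ by
\[
G(s)=\int_s^{s+1}\big(H(t)-F(\varphi)\big)\,dt,\qquad\lambda(s)=\norm{v_s'}_{L^2(Z)},\qquad\rho(s)=\norm{v_s-\varphi}_{L^2(Z)}.
\]
By Lemma \ref{lem:mono} and \eqref{eqn:limit}, $G$ is a $C^1$ function that decreases to $0$. The curve $s\mapsto v_s$ is $C^1$ in $L^2(Z)$ with velocity $v_s'$, so $\rho$ is locally Lipschitz. Moreover,
\begin{equation}\label{eqn:basic}
-G'(s)=\int_s^{s+1}D\,dt\geq\lambda(s)^2,\qquad\abs{\rho'}\leq\lambda\quad\text{a.e.}
\end{equation}
The next lemma supplies the second half of \eqref{eqn:intro}.

\begin{lem}\label{lem:key}
There are $\beta>1$ and $\delta,s_0,C>0$ such that
\[
G(s)\leq C\lambda(s)^\beta\qquad\text{whenever }s\geq s_0\text{ and }\rho(s)<\delta.
\]
\end{lem}

\begin{proof}
Let $\sigma$ and $\gamma$ be as in Lemma \ref{lem:LS}. Put $l=2m+3$, and fix an integer $k>l$ so large that
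\[
\beta:=\gamma(1-l/k)>1.
\]
The Sobolev and interpolation inequalities on the compact $m$-dimensional manifold with boundary $Z$ (see \cite[Chapters 4 and 5]{AF}) give, for all smooth $h$,
\begin{equation}\label{eqn:interp}
\norm h_{C^{m+3}(Z)}\leq C\norm h_{W^{l,2}(Z)}\leq C\norm h_{L^2(Z)}^{1-l/k}\norm h_{C^k(Z)}^{l/k}.
\end{equation}

There are $\delta$ and $s_0$ such that, if $s\geq s_0$ and $\rho(s)<\delta$, then $v_s$ is smooth near $Z$ and
\begin{equation}\label{eqn:close}
\norm{v_s-\varphi}_{C^{k+1}(Z)}\leq\sigma.
\end{equation}
Otherwise we would get a sequence contradicting Lemma \ref{lem:smooth}. Fix such an $s$ and put $\Lambda=\norm{v_s'}_{C^{m+3}(Z)}$. By \eqref{eqn:close}, and by \eqref{eqn:interp} with $h=v_s'$,
\[
\Lambda\leq1,\qquad\Lambda\leq C\lambda(s)^{1-l/k}.
\]
For $t\in[s,s+1]$, equation \eqref{eqn:EL} gives $\norm{\M(v(t))}_{C^m(S)}\leq C\Lambda$. Also $\abs{R(t)}\leq C\Lambda^2$, since $R$ is quadratic in $v'$ and its first two derivatives. Lemma \ref{lem:LS} applies to $v(t)$ by \eqref{eqn:close}, and so
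\[
H(t)-F(\varphi)=F(v(t))-F(\varphi)+R(t)\leq C\Lambda^\gamma+C\Lambda^2\leq C\lambda(s)^\beta.
\]
Integrating over $t\in[s,s+1]$ proves the lemma.
\end{proof}

\section{A Lyapunov function and the proof of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
By Lemma \ref{lem:smooth}, applied to arbitrary sequences $s_j\to\infty$, it suffices to show that $\rho(s)\to0$ as $s\to\infty$. We know from \eqref{eqn:hyp} that $\rho(t_i)\to0$.

If $G$ vanishes somewhere, then it vanishes from that point on. By \eqref{eqn:basic}, $\rho$ is then eventually constant, and hence eventually zero. So assume that $G>0$, and let $\alpha=1-1/\beta>0$. Wherever $s\geq s_0$ and $\rho(s)<\delta$, Lemma \ref{lem:key} and \eqref{eqn:basic} give
\[
-(G^\alpha)'=\alpha\,G^{-1/\beta}(-G')\geq\alpha\,G^{-1/\beta}\lambda^2\geq\lambda/C_1
\]
for a constant $C_1>0$. Since $\abs{\rho'}\leq\lambda$, the locally Lipschitz function
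\[
\Phi=\rho+C_1G^\alpha
\]
satisfies $\Phi'\leq0$ almost everywhere on the set $\{s\geq s_0:\Phi(s)<\delta\}$.

We have $\Phi(t_i)\to0$, so we can fix $t_i\geq s_0$ with $\Phi(t_i)<\delta$. Starting from $t_i$, the function $\Phi$ cannot increase before it reaches $\delta$, and therefore it never reaches $\delta$. Thus $\Phi$ is nonincreasing on $[t_i,\infty)$. As it tends to zero along a sequence, it tends to zero, and so does $\rho\leq\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $r_i\to0$ with $u(r_ix)\rightharpoonup\varphi(x/\abs x)$ in $W^{2,2}_{loc}(\Real^m)$. These maps are minimizing and bounded in $W^{2,2}(B_4)$. By Theorem \ref{thm:compact}, a subsequence converges strongly in $W^{2,2}(B)$. Since $u$ is stationary, Theorem \ref{thm:stat} applies and shows that $u(rx)\to\varphi(x/\abs x)$ locally uniformly away from the origin as $r\to0$. Hence every tangent map of $u$ at $0$ equals $\varphi(x/\abs x)$ almost everywhere.
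\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R. A. Adams and J. J. F. Fournier, \emph{Sobolev spaces}, 2nd ed., Academic Press, 2003.

\bibitem{Angelsberg} G. Angelsberg, \emph{A monotonicity formula for stationary biharmonic maps}, Math. Z. \textbf{252} (2006), 287--293.

\bibitem{BT} B. Buffoni and J. Toland, \emph{Analytic theory of global bifurcation}, Princeton University Press, 2003.

\bibitem{CP} R. Caniato and D. Parise, \emph{Symmetric log-epiperimetric inequality for harmonic maps with analytic target and applications}, arXiv:2505.08152.

\bibitem{CWY} S.-Y. A. Chang, L. Wang and P. C. Yang, \emph{A regularity theory of biharmonic maps}, Comm. Pure Appl. Math. \textbf{52} (1999), 1113--1137.

\bibitem{CY} Y. Chen and H. Yin, \emph{Uniqueness of tangent cones for biharmonic maps with isolated singularities}, Pacific J. Math. \textbf{299} (2019), no. 2, doi:10.2140/pjm.2019.299.401. Section numbers refer to arXiv:1809.06090.

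\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Uniqueness of blowups and \L ojasiewicz inequalities}, Ann. of Math. (2) \textbf{182} (2015), 221--285.

\bibitem{FM} P. M. N. Feehan and M. Maridakis, \emph{\L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces}, J. Reine Angew. Math. \textbf{765} (2020), 35--67.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, I.H.\'E.S. lecture notes, 1965.

\bibitem{Scheven} C. Scheven, \emph{Dimension reduction for the singular set of biharmonic maps}, Adv. Calc. Var. \textbf{1} (2008), 53--91.

\bibitem{Simon83} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. (2) \textbf{118} (1983), 525--571.

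\bibitem{Simon96} L. Simon, \emph{Theorems on regularity and singularity of energy minimizing maps}, Lectures in Mathematics ETH Z\"urich, Birkh\"auser, 1996.

\bibitem{Struwe} M. Struwe, \emph{Partial regularity for biharmonic maps, revisited}, Calc. Var. Partial Differential Equations \textbf{33} (2008), 249--262.

\bibitem{Wang} C. Wang, \emph{Stationary biharmonic maps from $\Real^m$ into a Riemannian manifold}, Comm. Pure Appl. Math. \textbf{57} (2004), 419--444.

\bibitem{White} B. White, \emph{Nonunique tangent maps at isolated singularities of harmonic maps}, Bull. Amer. Math. Soc. (N.S.) \textbf{26} (1992), 125--129.

\end{thebibliography}

\end{document}
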